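\documentclass[11pt]{article}

\usepackage[margin=2cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algpseudocode}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\coNP}{\mathrm{coNP}}
\newcommand{\Arrival}{\mbox{\rm ARRIVAL}}
\newcommand{\TArrival}{\mbox{\rm TIMETABLE-ARRIVAL}}
\newcommand{\Run}{\mbox{\sc Run}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\In}{\operatorname{in}}
\newcommand{\cnt}{\operatorname{count}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{$\Arrival$ with timetables:\\ A zero-player graph game solvable in
  strongly polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

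\begin{abstract}
  Trains move through a railway network in which every junction follows a
  cyclic timetable that names the exit of each departing train. A timetable
  may be very long and still have a short description: ``a billion trains to
  the left, then three to the right'', or ``spread $p$ left turns evenly among
  $q$ right turns'', or any nesting of such instructions. A single train and
  the timetable ``left, right'' give the game $\Arrival$.

  How many arithmetic operations does it take to find out how many trains
  reach a given destination?

  $\Arrival$ was first placed in $\NP\cap\coNP$, and recently in $\mathrm{P}$.
  The known polynomial bounds grow with the lengths of the timetables, or with
  their logarithms. We give a strongly polynomial algorithm. For $n$ junctions
  and instructions with $m$ terms, it computes the whole run profile with
  $O(n^3m^2)$ operations on integers of polynomial size, regardless of the
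  numbers in the instructions and of the number of trains. For rotor-routing on
  a multigraph with $\mu$ bundles of parallel edges, the bound is
  $O(n\mu+n^5\log^2\mu)$. No bound of this kind exists without integer
  division, or if trains may wait for each other.
\end{abstract}

\section{Introduction}
Let $V$ be a set of $n$ vertices. A \emph{timetable} is a list of \emph{rules},
each of which defines a word over the alphabet $V$. A rule has the form
\[
  A=\langle B_1^{p_1},\ldots,B_k^{p_k}\rangle .
\]
In each of its $k\geq1$ \emph{terms}, $p_i$ is a positive integer in binary, and
$B_i$ is a vertex or a word defined earlier in the list. To obtain $A$, take
$p_i$ copies of $B_i$, give the $j$-th of them the \emph{stamp} $j/p_i$, and
concatenate all copies in the order of their stamps. Ties are resolved in favor
of the smaller index $i$. Thus $\langle B^1,C^1\rangle$ is the concatenation
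$BC$, the word $\langle B^p\rangle$ is a $p$-fold repetition, and
$\langle v^3,w^2\rangle=vwvvw$ is an even interleaving. Vertices have rank $0$,
and
\[
  \rk(A)=k+\max_i\rk(B_i).
\]

A \emph{network} has a destination $d\in V$ and a separate timetable for each
vertex $v\neq d$. We write $W_v$ for the word defined by the last rule of this
timetable, and $m$ for the total number of terms in all timetables. We also set
$h=\sum_v\rk(W_v)$, so that $n-1\leq h\leq m$. There is an edge $(v,w)$ if $w$
occurs in $W_v$. Let $U$ be the set of vertices other than $d$ that have a path
to $d$. A train outside $U$ has either arrived or will never arrive, and we stop
moving it. Initially, there are $s_v$ trains at $v\in U$, where $s_v$ is given
in binary.\medskip

\begin{algorithmic}
\Procedure{Run}{}
\State{$u_v:=0$ for all $v\in U$}
\While{some train is at a vertex $v\in U$}
\State{$u_v:=u_v+1$}
\State{move this train to the $u_v$-th letter of $W_vW_vW_v\cdots$}
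\EndWhile
\EndProcedure
\end{algorithmic}

\begin{definition}
  Problem $\TArrival$ asks for the \emph{run profile} of a network, that is, the
  number of moves that $\Run$ makes along each edge.
\end{definition}

The run profile tells us in particular how many trains reach $d$. With one
train and timetables of the form $\langle w^1,w'^1\rangle$, this is the problem
$\Arrival$ of Dohrau, G\"artner, Kohler, Matou\v{s}ek and Welzl~\cite{DGKMW}.
Words $w_1^{p_1}w_2^{p_2}\cdots$ give rotor-routing on multigraphs~\cite{HLMPPW}
with binary multiplicities. Even interleavings give rotor walks that closely
follow prescribed transition probabilities, in the spirit of~\cite{HP}.

For an integer $t\geq0$, let $F_v(t)\in\R^V$ count the occurrences of each vertex
among the first $t$ letters of $W_vW_v\cdots$. We extend $F_v$ to real $t\geq0$
by linear interpolation. For $z\in\R^U_{\geq0}$, let $\In_F(z)$ be the
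restriction of $\sum_{v\in U}F_v(z_v)$ to $U$. Throughout, $\norm{\cdot}$ is the
$\ell_1$-norm, vectors are compared coordinatewise, and $N$ is an upper bound on
the number of trains; unless stated otherwise, $N=\norm{s}$. We first check
that the problem is well posed, using the standard
arguments~\cite{DGKMW,HLMPPW}.

\begin{theorem}\label{thm:run}
  $\Run$ makes at most $M:=n(N+1)\prod_{v\in U}(|W_v|+1)$ moves. In whichever
  order the trains move, the final vector $u$ is the least nonnegative integer
  solution of $u=s+\In_F(u)$. The run profile consists of the vectors $F_v(u_v)$.
\end{theorem}

\begin{proof}
  Consider any moment of the run, and put $u_d=0$. Let $w$ follow $v\in U$ on a
  shortest path to $d$. Then $w$ has received at least
  $\lfloor u_v/|W_v|\rfloor$ and at most $u_w+N$ trains. Hence
  $u_v+N+1\leq(|W_v|+1)(u_w+N+1)$, and multiplying along the path gives the
  bound.

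  At the end no train is left in $U$, so $u$ solves the equation. Let $u'$ be
  any nonnegative integer solution. As long as $u\leq u'$ holds during the run,
  at most $s_v+\In_F(u')_v=u'_v$ trains have started at or come to $v$. So $v$
  cannot make departure number $u'_v+1$, and $u\leq u'$ is preserved.
\end{proof}

The run can be very long. If each of $k$ consecutive vertices sends $p-1$
trains back to the first vertex and then one train forward, a single train
leaves the first vertex $p^k$ times. We want a number of operations that does not
depend on $p$ at all. An \emph{operation} is an addition, subtraction,
multiplication, comparison or division with remainder of integers. An algorithm
is \emph{strongly polynomial} if its number of operations is polynomial in $n$
and $m$, and all its integers have length polynomial in the length of the input.

Dohrau et al.~\cite{DGKMW} proved that $\Arrival$ lies in $\NP\cap\coNP$ and
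asked whether it is in $\mathrm{P}$. Membership in
$\mathrm{UP}\cap\mathrm{coUP}$~\cite{GHHKMS} and subexponential
algorithms~\cite{GHH,GLM} followed. Multigraphs and many trains were studied on
path-like and tree-like networks~\cite{ACD,ACDE,GHM}. Recently, Fan and
Kim~\cite{FK} answered the question. For one train and explicitly listed words
of total length $D$, their algorithm needs $O(n^4D)$ arithmetic operations. In
our setting, $D$ can be exponential in the input length. A second route combines
Haslebacher's reduction to $\ell_1$-contractions~\cite{Has} with the new
polynomial-time fixed point algorithms~\cite{CD,Lp}. These only need to evaluate
the contraction, so they can cope with binary numbers. But their bounds on the
number of steps grow with the required precision, and hence with the lengths of
these numbers.

We show that $\TArrival$ has a strongly polynomial algorithm with
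$O(nm+n^3h^2)$ operations. We use the scheme of Fan and Kim: solve an averaged
network, restore the true behavior near the solution at every vertex, and show
that at least one vertex has been restored in the right place. Their proof
restores a whole period at a time, and it uses that the true and the averaged
counts agree at the ends of every period. For us, a period is too long to be
restored, and there may be no agreement inside it. For coprime $p$ and $q$, the
word $\langle v^p,w^q\rangle$ has no nonempty proper prefix with the average
frequencies, and the usual way of breaking it into repetitions runs Euclid's
algorithm.

Section~\ref{sec:fluid} adapts the tools of \cite{FK,Has} to our networks. The
new ingredient is in Section~\ref{sec:cut}: ten cuts suffice to lower the rank of
a timetable wherever the averaging can do harm. Section~\ref{sec:main} contains
the algorithm and also locates a train at a given time.
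Section~\ref{sec:limits} shows that three natural strengthenings are false.

\section{Averaged networks are easy to solve}\label{sec:fluid}
We replace the trains by a fluid of which a tiny fraction evaporates in every
move. This device is from~\cite{Has}, and the three lemmas of this section are
versions of lemmas in~\cite{FK}. Put $Q=M^2+1$ and $\gamma=1-1/Q$.

\begin{definition}
  A \emph{curve} is a nondecreasing map $G_v:\R_{\geq0}\to\R^V_{\geq0}$ such that
  the coordinates of $G_v(t)$ sum to $t$. For a family $G=(G_v)_{v\in U}$ of
  curves, define $\In_G$ in the same way as $\In_F$. The \emph{fluid run} of $G$
  with start vector $s\in\R^U_{\geq0}$ is the solution $z\geq0$ of
  \begin{equation}\label{eq:fluid}
    z=s+\gamma\In_G(z).
  \end{equation}
\end{definition}

Every curve satisfies $\norm{G_v(t)-G_v(t')}=|t-t'|$. Therefore the right-hand
side of \eqref{eq:fluid} is a contraction, and the fluid run exists, is unique
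and depends continuously on $s$. Taking norms in \eqref{eq:fluid} gives
$\norm{z}\leq Q\norm{s}$.

\begin{lemma}\label{lem:round}
  Let $s$ be integral with $\norm{s}\leq N$. Then the fluid run $x$ of $F$
  satisfies $x\leq u$ and $\norm{u-x}<1$. In particular, $u=\lceil x\rceil$.
\end{lemma}

\begin{proof}
  Starting from $u^0=x^0=0$, iterate $u^{i+1}=s+\In_F(u^i)$ and
  $x^{i+1}=s+\gamma\In_F(x^i)$. Both sequences are nondecreasing and bounded by
  $u$, and the second one converges to $x$. The first one is integral, so it is
  stationary after $M$ steps, and $u^M=u$ by Theorem~\ref{thm:run}. Moreover,
  \[
    \norm{u^{i+1}-x^{i+1}}\leq\gamma\norm{u^i-x^i}+(1-\gamma)\norm{u^i}
    \leq\norm{u^i-x^i}+M/Q.
  \]
  Hence $\norm{u-x}\leq\norm{u^M-x^M}\leq M^2/Q<1$.
\end{proof}

\begin{lemma}\label{lem:compare}
  Let $z$ and $z'$ be fluid runs of $G$ and $G'$, with start vectors $s\leq s'$.
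  If $G_v(z_v)$ and $G'_v(z'_v)$ are comparable for every $v\in U$, then
  $z\leq z'$.
\end{lemma}

\begin{proof}
  Let $(\cdot)^+$ denote the coordinatewise positive part. Comparability gives
  $\norm{(G_v(z_v)-G'_v(z'_v))^+}=(z_v-z'_v)^+$. Subtracting the two equations
  \eqref{eq:fluid}, we get $\norm{(z-z')^+}\leq\gamma\norm{(z-z')^+}$, so this
  norm is zero.
\end{proof}

The hypothesis always holds if $G=G'$, so fluid runs are monotone in the start
vector.

Now choose finitely many nonnegative integers for each $v\in U$, called
\emph{cuts}. The first cut is $0$, and the last one exceeds $QN$. The
\emph{averaged curve} $G_v$ agrees with $F_v$ at the cuts and beyond the last cut,
and it is affine between consecutive cuts.

\begin{lemma}\label{lem:solve}
  Suppose that there are $K$ cuts in total, that the values of the $F_v$ at their
  cuts are known, and that $s$ is integral with $\norm{s}\leq N$. Let $y$ be the
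  fluid run of the averaged curves. With $O(n^2K)$ operations, we can find for
  every $v\in U$ consecutive cuts $t_v<t'_v$ and a fraction $\lambda_v\in[0,1]$
  with $y_v=t_v+\lambda_v(t'_v-t_v)$. All integers involved have length
  polynomial in $n$ and the length of the largest cut.
\end{lemma}

\begin{proof}
  We may assume $s\neq0$. We follow the fluid run with start vector $\alpha s$
  as $\alpha$ grows from $0$ to $1$. Fix consecutive cuts $t_v<t'_v$ at every
  vertex. Between them, \eqref{eq:fluid} multiplied by $Q$ reads
  \[
    L\lambda=\alpha Qs+(Q-1)\In_F(t)-Qt,
  \]
  where $t=(t_v)_{v\in U}$, and column $v$ of the integer matrix $L$ is the
  restriction to $U$ of
  \[
    Q(t'_v-t_v)\,\mathbf{e}_v-(Q-1)\bigl(F_v(t'_v)-F_v(t_v)\bigr).
  \]
  Up to positive column scaling, $L$ equals $I-\gamma P$ with $P\geq0$ and
  column sums of $P$ at most $1$. So $L^{-1}$ exists and is nonnegative, and the
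  solution $\lambda(\alpha)$ is affine and nondecreasing in $\alpha$.

  We maintain that $\lambda(\alpha)\in[0,1]^U$ for some $\alpha\in[0,1]$. This
  holds with $\alpha=0$ if we start with the first two cuts at every vertex. If no
  coordinate of $\lambda(1)$ exceeds $1$, we are done. Otherwise, raise $\alpha$
  as far as possible while keeping $\lambda(\alpha)\in[0,1]^U$, and choose $v$
  with $\lambda_v(\alpha)=1$. The corresponding point is a fluid run, so
  $t'_v\leq QN$, and $t'_v$ is not the last cut. Advance to the next pair of cuts
  at $v$. The same point now has $\lambda_v=0$, so the invariant is preserved.
  There are fewer than $K$ such steps.

  To stay within the integers, we store $\delta=\det L$ and the rows $J_w$ of
  $J=\delta L^{-1}$, as in~\cite{Edm}. If column $v$ of $L$ is replaced by
  $\ell$, and $g=J\ell$, then the new values are
  \[
    \delta'=g_v,\qquad J'_v=J_v,\qquad
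    J'_w=(g_vJ_w-g_wJ_v)/\delta\quad(w\neq v).
  \]
  Thus each step takes $O(n^2)$ operations. The first matrix is obtained from
  the identity by $|U|$ such replacements, and the matrices on the way are
  invertible for the reason given above. Up to sign, $\delta$ and the entries of
  $J$ are minors of $L$, which bounds their length. The fractions $\alpha$ and
  $\lambda_v$ are computed afresh from them in each step.
\end{proof}

\section{Ten cuts lower the rank}\label{sec:cut}
By Lemma~\ref{lem:compare}, an averaged network can only give a wrong answer if,
at some vertex, the averaged counts are incomparable with the true ones. We now
show that the part of a timetable where this can happen is always simpler than
the part that was averaged.

Consider a rule $A=\langle B_1^{p_1},\ldots,B_k^{p_k}\rangle$. A \emph{boundary}
is a position in $A$ at which one of the copies begins or ends. We identify it
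with the vector $a\in\mathbb{Z}^k$, where $a_i$ is the number of copies from term
$i$ before this position. For example, the boundary at which the $j$-th copy
from term $r$ begins is
\begin{equation}\label{eq:boundary}
  a_i=\lfloor jp_i/p_r\rfloor\quad(i<r),\qquad
  a_i=\lceil jp_i/p_r\rceil-1\quad(i\geq r).
\end{equation}
The boundary at which this copy ends is obtained by adding $1$ to $a_r$.

\begin{observation}\label{obs:stamp}
  If a copy with stamp $\tau$ begins or ends at the boundary $a$, then
  $p_i\tau-1\leq a_i\leq p_i\tau$ for all $i$.
\end{observation}

\begin{proof}
  Copies before the boundary have stamp at most $\tau$, so $a_i/p_i\leq\tau$.
  Copies after it have stamp at least $\tau$, so $(a_i+1)/p_i\geq\tau$ if
  $a_i<p_i$. If $a_i=p_i$, the last inequality follows from $\tau\leq1$.
\end{proof}

\begin{definition}
  A \emph{stretch} at $v$ is an interval $[t,t']$ with integers $0\leq t<t'$,
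  together with $F_v(t)$, $F_v(t')$ and a description of the letters
  $t+1,\ldots,t'$ of $W_vW_v\cdots$. The description is of one of two kinds.
  \begin{itemize}
  \item[(i)] A single letter. The stretch then has rank $0$.
  \item[(ii)] The part between two boundaries $a\leq b$ of a rule
    $\langle B_1^{p_1},\ldots,B_k^{p_k}\rangle$. Term $i$ is \emph{active} if
    $a_i<b_i$. The rank of the stretch is the number of active terms plus
    $\max_{1\leq i\leq k}\rk(B_i)$.
  \end{itemize}
\end{definition}

A whole word $A$, described by its own rule, is a stretch of rank $\rk(A)$. Let
$\cnt(A)\in\mathbb{Z}^V$ be the vector of its letter counts. These vectors can be
computed for all rules with $O(nm)$ operations, and we assume that this has been
done.

\begin{lemma}\label{lem:cut}
  Let $[t,t']$ be a stretch at $v$ of rank $\rho>0$ whose rule has $k$ terms. Let
  $\lambda\in[0,1]$ be a fraction, and put $Y=(1-\lambda)F_v(t)+\lambda F_v(t')$.
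  With $O(kn)$ operations, we can divide $[t,t']$ into at most $11$ stretches of
  rank at most $\rho$, such that each of these stretches $[t_0,t_1]$ that has
  rank $\rho$ satisfies
  \[
    F_v(t_1)\leq Y\qquad\text{or}\qquad F_v(t_0)\geq Y.
  \]
\end{lemma}

\begin{proof}
  Let $a$ and $b$ be the boundaries of the stretch, and put
  $c=(1-\lambda)a+\lambda b$. The map
  \[
    \Psi(e)=F_v(t)+\sum_{i=1}^k(e_i-a_i)\cnt(B_i),\qquad e\in\R^k,
  \]
  is affine and nondecreasing. At every boundary within the stretch it gives the
  value of $F_v$, and so $\Psi(c)=Y$. Apply Observation~\ref{obs:stamp} to $a$ and
  to $b$, and take the convex combination of the inequalities. This yields a real
  number $\tau$ with
  \begin{equation}\label{eq:c}
    p_i\tau-1\leq c_i\leq p_i\tau\qquad\text{for all }i.
  \end{equation}

  Choose an active term $r$ for which $p_r$ is smallest, and put
  $j=\lfloor c_r\rfloor$. Note that $a_r\leq j\leq b_r$, and that the stretch
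  contains the copies number $a_r+1,\ldots,b_r$ from term $r$. Among the five
  copies number $j-1,\ldots,j+3$ from this term, we \emph{isolate} those that lie
  in the stretch, by cutting at both of their ends. By \eqref{eq:boundary}, the at
  most ten boundaries and their values under $\Psi$ cost $O(kn)$ operations. The
  positions of the cuts are the coordinate sums of these values.

  We describe an isolated copy by the rule of $B_r$, or as a single letter if
  $B_r$ is a vertex. Its rank is $\rk(B_r)<\rho$. The remaining nonempty parts
  keep the old rule, so their rank is at most $\rho$. If such a part has rank
  $\rho$, then term $r$ is still active in it, and there are two cases.

  \begin{itemize}
  \item[(i)] The part contains a copy from term $r$ with number less than $j-1$.
    Then $a_r<j-1\leq b_r$, so copy $j-1$ has been isolated, and the part lies
    before the boundary $e$ at which this copy begins. By \eqref{eq:c}, the stamp
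    of this copy is at most $(c_r-1)/p_r\leq\tau-1/p_r$. For every active term
    $i$ of the old stretch, Observation~\ref{obs:stamp} and $p_i\geq p_r$ give
    \[
      e_i\leq p_i\tau-p_i/p_r\leq p_i\tau-1\leq c_i.
    \]
    For the other terms, $e_i=a_i=b_i=c_i$. Hence $F_v(t_1)\leq\Psi(e)\leq Y$.
  \item[(ii)] The part contains a copy from term $r$ with number greater than
    $j+3$. Then $a_r<j+3\leq b_r$, so copy $j+3$ has been isolated, and the part
    lies after the boundary $e$ at which this copy ends. The stamp of this copy is
    at least $(c_r+2)/p_r\geq\tau+1/p_r$. For every active term $i$ of the old
    stretch,
    \[
      e_i\geq p_i\tau+p_i/p_r-1\geq p_i\tau\geq c_i,
    \]
    and again $e_i=c_i$ for the other terms. Hence $F_v(t_0)\geq\Psi(e)\geq Y$.
    \qedhere
  \end{itemize}
\end{proof}

\section{$\TArrival$ is strongly polynomial}\label{sec:main}
The algorithm first computes the letter counts, and from them $U$, $M$ and $Q$.
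For each $v\in U$, it multiplies all exponents in the rule of $W_v$ by $QN+1$.
The new rule has the same rank and defines the $(QN+1)$-fold repetition of
$W_v$. This word is the initial stretch at $v$. From then on, the cuts at $v$ are
the endpoints of its stretches.\medskip

\begin{algorithmic}
\Procedure{Solve}{}
\Loop
\State{compute $y$, the stretches $[t_v,t'_v]$ and the $\lambda_v$ by
  Lemma~\ref{lem:solve}}
\State{$S:=\{v\in U: 0<\lambda_v<1\text{ and }[t_v,t'_v]\text{ has positive
  rank}\}$}
\If{$S=\emptyset$}
\State{\Return $y$}
\EndIf
\State{for all $v\in S$, divide $[t_v,t'_v]$ by Lemma~\ref{lem:cut} with
  $\lambda=\lambda_v$}
\EndLoop
\EndProcedure
\end{algorithmic}

\begin{lemma}\label{lem:rounds}
  {\sc Solve} returns the fluid run $x$ of $F$ after at most $h+1$ rounds.
\end{lemma}

\begin{proof}
  In a given round, let $G$ be the family of averaged curves, and write
  $X_v=F_v(x_v)$ and $Y_v=G_v(y_v)$. The curves $G_v$ and $F_v$ agree at the cuts
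  and on stretches of rank $0$. So if $S=\emptyset$, then $y$ solves
  \eqref{eq:fluid} for $F$, and $y=x$.

  To count the rounds, recall that $x_v$ and $y_v$ are at most $QN$ and thus lie
  before the last cut. Let $\rho_v$ be the rank of the stretch that has $x_v$ in
  its interior, and let $\rho_v=0$ if $x_v$ is a cut. Initially
  $\sum_v\rho_v\leq h$, and no $\rho_v$ ever increases. It remains to show that
  some $\rho_v$ decreases in every round with $S\neq\emptyset$.

  We claim that there is a vertex $v\in S$ such that $t_v<x_v<t'_v$, and $X_v$
  and $Y_v$ are equal or incomparable. Suppose first that $X_v$ and $Y_v$ are
  comparable for all $v$. Lemma~\ref{lem:compare}, used in both directions, gives
  $x=y$. Comparable vectors with the same coordinate sum are equal, so every
  $v\in S$ has the claimed properties. Otherwise, choose $v$ such that $X_v$ and
  $Y_v$ are incomparable. No cut $t$ lies in the closed interval between $x_v$
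  and $y_v$, since $F_v(t)=G_v(t)$ would then lie between $X_v$ and $Y_v$. So
  $x_v$ and $y_v$ are interior points of the same stretch. Its rank is positive,
  since otherwise $X_v$ and $Y_v$ would both lie on the curve $F_v$. This proves
  the claim.

  The stretch $[t_v,t'_v]$ is divided by Lemma~\ref{lem:cut}, with $Y=Y_v$. If
  $\rho_v$ did not decrease, then $x_v$ would be an interior point of a new stretch
  $[t_0,t_1]$ with $F_v(t_1)\leq Y_v$ or $F_v(t_0)\geq Y_v$. In both cases $X_v$
  and $Y_v$ would be comparable and different, contrary to the choice of $v$.
\end{proof}

This gives our main result.

\begin{theorem}\label{thm:main}
  Problem $\TArrival$ can be solved by a deterministic, strongly polynomial
  algorithm with $O(nm+n^3h^2)$ operations. In particular, $O(n^3m^2)$ operations
  suffice, for all exponents and all numbers of trains.
\end{theorem}

\begin{proof}
  By Lemmas~\ref{lem:round} and \ref{lem:rounds}, the output of {\sc Solve}
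  satisfies $u=\lceil y\rceil$. Since $S=\emptyset$ in the last round, every
  $y_v$ is a cut or lies in a stretch of length $1$. So $u_v$ is a cut, and the
  vector $F_v(u_v)$ is already known.

  The preparation takes $O(nm)$ operations. Each round adds at most ten cuts per
  vertex, so there are $K=O(nh)$ cuts at all times, and Lemma~\ref{lem:solve}
  takes $O(n^3h)$ operations per round. Every rule that describes a stretch has at
  most $h$ terms, so the divisions take $O(n^2h)$ operations per round. There are
  at most $h+1$ rounds.

  A rule increases the largest word length by a factor of at most $\sum_ip_i$.
  Hence the numbers $|W_v|$, $M$ and $Q$ have polynomial length. The cuts, the
  boundaries and the letter counts at $v$ are integers of size at most
  $(QN+1)|W_v|$. By Lemma~\ref{lem:solve}, all other numbers have polynomial
  length as well.
\end{proof}

In a rotor multigraph, a \emph{bundle} is a block of parallel edges that are
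consecutive in the rotor order, read from the initial rotor position.

\begin{corollary}\label{cor:rotor}
  Consider rotor-routing on a multigraph with $n$ vertices and $\mu\geq2$ bundles,
  where the bundle sizes and the numbers of trains are given in binary. The run
  profile can be computed in strongly polynomial time, with
  $O(n\mu+n^5\log^2\mu)$ operations.
\end{corollary}

\begin{proof}
  Use one rule $\langle w^p\rangle$ for each bundle, and concatenate the bundles
  of a vertex along a balanced binary tree. Then $m\leq3\mu$ and
  $h\leq n(1+2\lceil\log_2\mu\rceil)$.
\end{proof}

For explicit lists of total length $D$, this is $O(nD+n^5\log^2D)$. For example,
on dense simple graphs it lowers the bound $O(n^6)$ of \cite{FK} to
$O(n^5\log^2n)$.

Fan and Kim also compute the position of the train at a given time. The same
can be done for timetables, without a binary search.

\begin{theorem}\label{thm:time}
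  Let a single train start at $o$ and move until it reaches $d$, possibly forever.
  For any integer $T\geq0$, its position at time $T$ can be computed in strongly
  polynomial time, with $O(n^2m+n^4h^2)$ operations.
\end{theorem}

\begin{proof}
  We test for each $v\neq d$ whether the train is at $v$ at time $T$. If all
  tests fail, it is at $d$. For the test, make $v$ the destination, give $d$ the
  timetable $\langle d^1\rangle$, and hand the timetable of $v$ to a new vertex
  $v'$ without incoming edges. Start one train at $o$ and $k$ trains at $v'$, and
  let $T_k$ be the total number of moves. By Theorem~\ref{thm:run}, we may run the
  trains one after another, beginning with the one at $o$. As long as they arrive,
  they reproduce the original journey. So the test succeeds if and only if, for
  some $k$, all $k+1$ trains arrive and $T_k=T$. One value of $k$ can be checked
  by Theorem~\ref{thm:main}, and we show how to find the only candidate.

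  If $v'$ has no path to $v$, the candidate is $k=0$. Otherwise, $T_k$ is strictly
  increasing in $k$, so $k\leq T$. Put $N=T+2$ and consider the following
  increasing path of start vectors. First the amount at $o$ grows from $0$ to $1$
  (we skip this leg if $o\notin U$), and then the amount at $v'$ grows from $0$ to
  $T+1$. For any family of curves, coordinate $v'$ of the fluid run equals the
  amount started there. So the norm of the fluid run takes the value $T$ somewhere
  on the path. Let $x$ be the fluid run of $F$ with this norm. It is unique, since
  the fluid runs along the path are comparable.

  We compute $x$ with {\sc Solve}, where $y$ is now the fluid run of the averaged
  curves that has norm $T$ and its start vector on the path. The method of
  Lemma~\ref{lem:solve} finds $y$: it follows the two legs and stops when the norm,
  which is affine in $\alpha$ between two steps, reaches $T$. The proof of
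  Lemma~\ref{lem:rounds} used the start vectors only to conclude $x=y$ when all
  pairs $X_v,Y_v$ are comparable, which includes the case $S=\emptyset$. This
  conclusion still holds. The start vectors are comparable, so $x$ and $y$ are
  comparable by Lemma~\ref{lem:compare}, and they have the same norm.

  Finally, suppose that $T_k=T$. By Lemma~\ref{lem:round}, the fluid run of $F$
  with $k$ trains at $v'$ has norm at most $T$, while the one with $k+1$ trains has
  norm greater than $T_{k+1}-1\geq T$. By monotonicity, $k=\lfloor x_{v'}\rfloor$.
\end{proof}

\section{Can the assumptions be dropped?}\label{sec:limits}
One might hope to avoid division with remainder, to handle every timetable whose
counts $F_v(t)$ are cheap to evaluate, or to admit junctions that collect trains
and release them in groups, as in chip-firing. Each of these fails on networks of
constant size. We use two theorems of Mansour, Schieber and Tiwari: no
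computation tree of bounded depth with the constants $0,1$, the four arithmetic
operations, integer division and comparisons decides whether a positive integer
is a square~\cite{MST2}, or whether two positive integers are
coprime~\cite{MST1}.

\begin{theorem}\label{thm:limits}
  None of the following tasks can be carried out with a bounded number of
  operations.
  \begin{itemize}
  \item[(i)] Solve $\TArrival$ for one alternating switch, if division with
    remainder is replaced by exact division of rational numbers.
  \item[(ii)] Compute the run profile for one train and one junction $v$, if $v$
    may follow any sequence for which $F_v(t)$ can be evaluated at integers $t$
    with a bounded number of operations.
  \item[(iii)] Decide whether the trains come to rest in a network of two junctions,
    each of which dispatches trains only in groups of a given size.
  \end{itemize}
\end{theorem}

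\begin{proof}
  (i) If $N$ trains pass the switch once, then $\lceil N/2\rceil$ take its first
  edge. An algorithm of bounded depth compares finitely many rational functions
  of $N$. For all large $N$ it therefore takes the same branch, and its output is
  a fixed rational function of $N$. This function equals $N/2$ infinitely often,
  hence identically, and this is wrong for odd $N$.

  (ii) For a positive integer $p$, let departure number $\lceil\sqrt p\,\rceil$ go
  to $d$, and let all other departures return to $v$. To evaluate $F_v(t)$, it
  suffices to test whether $t^2\geq p$. The run has $\lceil\sqrt p\,\rceil$ moves,
  so its profile reveals whether $p$ is a square.

  (iii) Let $v$ send groups of $p$ trains to $w$, let $w$ send groups of $q$ trains
  to $v$, and start with $p+q-2$ trains at $v$. The only state of rest has $p-1$
  trains at $v$ and $q-1$ at $w$. The number of trains at $w$ is always a multiple
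  of $\gcd(p,q)$, so this state can only be reached if $p$ and $q$ are coprime.
  Conversely, if they are coprime, choose integers $i,j\geq0$ with $ip-jq=q-1$.
  Then $v$ sends at most $i$ groups and $w$ at most $j$. Indeed, the first junction
  to exceed its limit would hold at most $p-1$ or $q-1$ trains, respectively. So
  the trains come to rest exactly if $p$ and $q$ are coprime.
\end{proof}

\section{Conclusion}
The fate of the trains can be predicted with a number of operations that depends
only on the shape of the timetables, and not on the numbers in them. Two
questions remain.

The first is the exponent. For alternating switches and one train,
Theorem~\ref{thm:main} gives $O(n^5)$ operations, so in this special case we do
not improve on~\cite{FK}. The run profile then has $O(n^2)$ bits, and we do not
know whether it can be computed in nearly quadratic time.

The second is the exact range of the result. The example in
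Theorem~\ref{thm:limits}(ii) multiplies the argument $t$ by itself. We do not know
whether Theorem~\ref{thm:main} extends to all timetables whose counts are
computed by short programs with additions, comparisons, and multiplications and
integer divisions by numbers from the input.

\end{document}
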